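\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Localisation for trimmed Anderson models on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a real periodic Jacobi operator on a strip of arbitrary width,
perturbed by a bounded independent random potential which acts only on a
periodic subset $\Gamma$ of the sites. We show that exponential dynamical
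localisation holds near an energy if and only if no Bloch wave of that energy
vanishes on $\Gamma$. The disorder may be arbitrarily weak and its law
arbitrarily singular. We also find the spectral type at all energies: the
operator is pure point on the subspace generated by $\Gamma$ and absolutely
continuous on its complement. When the potential has a density, we prove the
pure point statement on every quasi-one-dimensional periodic graph.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the random operator $H_\omega=H_0+V_\omega$ on
$\ell^2(\Z\times\{1,\dots,W\})$ given by
\begin{equation}\label{op}
(H_0\psi)_n=A_n\psi_{n+1}+A_{n-1}^T\psi_{n-1}+B_n\psi_n,\qquad
V_\omega=\sum_{x\in\Gamma}\omega_x\langle\delta_x,\cdot\,\rangle\delta_x .
\end{equation}
The $W\times W$ matrices $A_n,B_n$ are periodic, the $\omega_x$ are
independent, and $\Gamma$ is a periodic set of sites which may be very thin.
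This is the trimmed Anderson model on a strip. For the ordinary Anderson model,
in which every site is random, Klein, Lacroix and Speis \cite{KLS} proved
localisation at all energies. After trimming this can fail, because a wave
which vanishes on $\Gamma$ does not feel the potential. We therefore ask:
\textit{at which energies does a potential supported on $\Gamma$ localise, and
what is the spectral type at the others?}

Several partial answers are known. Elgart and Klein \cite{EK} and Rojas-Molina
\cite{RM} proved localisation at the bottom of the spectrum for trimmed models
on $\Z^d$. Elgart and Sodin \cite{ES} proved it at strong disorder, away from
the spectrum $\Sigma$ of the restriction of $H_0$ to $\Gamma^c$, and at all
energies under an insulation condition on $\Gamma$. They also gave examples in
which solutions supported off $\Gamma$ destroy localisation. Kirsch and Krishna
\cite{KK} studied lattice waveguides, which include strips. Under suitable
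assumptions they found pure point spectrum outside $\Sigma$ at strong disorder,
and some absolutely continuous spectrum inside $\Sigma$. For general $\Gamma$
these results leave open the energies in $\Sigma$, which usually fill whole
intervals, as well as most energies at weak disorder.

Two special cases have been treated at arbitrary disorder. Schr\"odinger
operators with $W=1$ are covered, outside a finite set of energies, by Damanik,
Sims and Stolz \cite{DSS}. For general $W$, Macera and Sodin \cite{MS}, using a
theorem of Goldsheid \cite{Go}, treat identically distributed slices for which
the possible values of the slice potential form an irreducible family, two of
whose members differ by a matrix of rank one. Their transfer matrices generate
a Zariski dense subgroup of the symplectic group at every energy. For
\eqref{op} the group may be reducible, it need not be semisimple, and it
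changes with the energy.

We answer the question for every $W$, every periodic $\Gamma$ and every bounded
non-constant law, when the $A_n$ are real and invertible. Let $\cZ$ be the set
of energies at which some Bloch wave of $H_0$ vanishes on $\Gamma$. This subset
of $\Sigma$ does not depend on the disorder. We prove exponential dynamical
localisation off $\cZ$, and unbounded transport at every point of $\cZ$
(Theorem \ref{main}). We then show that the waves which vanish on $\Gamma$
account for all of the continuous spectrum. Everything orthogonal to them is
pure point, even inside the absolutely continuous bands (Theorem \ref{type}).
For laws with a density, the pure point statement survives when the $A_n$ are
singular (Theorem \ref{graphs}).

The main difficulty comes from energies at which an exponentially growing or
decaying wave vanishes on $\Gamma$. The Lyapunov exponents are non-zero there,
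but the transfer matrices are reducible, and the usual large deviation
estimates do not apply uniformly in nearby energies. We remove this obstruction
by a change of state space which is singular at the energy in question. It is
modelled on the choice of an invariant lattice in Ribet's lemma \cite{Ri}. As in
\cite{JZ} and \cite{MS}, no multiscale analysis is needed.

Section 2 fixes notation and quotes the results we use. Section 3 contains the
estimates on random matrix products, and Section 4 brings $H_\omega$ into a
form to which they apply. The main theorems are proved in Section 5, and
singular $A_n$ are treated in Section 6.

\section{Preliminaries}

Sites are written $x=(n,i)$, and $|x-y|$ is the distance between first
coordinates. Positive constants $C,c$ may change from line to line and never
depend on $\omega$. The first two conditions below are assumed throughout, and
the third is assumed until Section 6.

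\begin{condition}\label{c1}
The matrices $A_n$ and $B_n=B_n^T$ are real and have period $p$. The set
$\Gamma$ is non-empty and invariant under the shift $n\mapsto n+p$.
\end{condition}

\begin{condition}\label{c2}
The real random variables $\omega_x$, $x\in\Gamma$, are independent and
bounded, none of them is almost surely constant, and their laws are invariant
under this shift.
\end{condition}

\begin{condition}\label{c3}
Every $A_n$ is invertible.
\end{condition}

Let $\cH_\Gamma$ be the closed span of the vectors $H_0^k\delta_x$ with
$k\ge0$ and $x\in\Gamma$. Let $\Pi_\Gamma$ be the orthogonal projection onto
it, and put $\cH_0=\cH_\Gamma^\perp$. Thus $\cH_0$ is the largest closed
$H_0$-invariant subspace whose elements vanish on $\Gamma$. Both subspaces
reduce $H_\omega$, and $H_\omega=H_0$ on $\cH_0$. Moving a periodic potential
on $\Gamma$ from $V_\omega$ to $H_0$ changes neither these subspaces nor $\cZ$.
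We may therefore assume that $0$ lies in the support of each $\omega_x$.

By a \emph{solution} we mean any sequence with $H_\omega\psi=E\psi$, where
$E\in\R$. Its Cauchy data $(\psi_n,A_{n-1}^T\psi_{n-1})$ are carried from $n$
to $n+1$ by
\[
t_n\begin{pmatrix}1&0\\V_n&1\end{pmatrix},\qquad
t_n=\begin{pmatrix}A_n^{-1}(E-B_n)&-A_n^{-1}\\A_n^T&0\end{pmatrix},
\]
where $V_n$ is the potential on slice $n$. Both factors preserve the form
$\Omega((u,v),(u',v'))=v\cdot u'-u\cdot v'$. Write $N_aX=\Omega(a,X)a$, so that
$N_a^2=0$, and $hN_ah^{-1}=N_{ha}$ for symplectic $h$. The second factor is the
product of the transvections $1+\omega_{(n,i)}N_{(0,e_i)}$ over the sites of
$\Gamma$ in the slice.

List the sites of $\Gamma$ with $0\le n<p$ as $x_1,\dots,x_m$, in order of
non-decreasing $n$. Put $T=t_{p-1}\cdots t_0$, and put
$a_j=(t_{n-1}\cdots t_0)^{-1}(0,e_i)$ if $x_j=(n,i)$. These are polynomial in
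$E$. Let $\omega_{k,j}$ be the potential at the translate of $x_j$ by $kp$, and
let $X_k=X_k(\psi)$ be the Cauchy data at $n=kp$. Then $X_{k+1}=g_kX_k$, where
\begin{equation}\label{g}
g_k=T(1+\omega_{k,m}N_{a_m})\cdots(1+\omega_{k,1}N_{a_1}).
\end{equation}
Written out one factor at a time, this recursion reads
\begin{equation}\label{rec}
X_{k+1}=T\Big(X_k+\sum_jw_{k,j}a_j\Big),\qquad
w_{k,j}=\omega_{k,j}\,\Omega\Big(a_j,X_k+\sum_{i<j}w_{k,i}a_i\Big).
\end{equation}

More generally, a \emph{system} will mean a real symplectic space $V$ of
dimension $2d$, a symplectic map $T$ and vectors $a_1,\dots,a_m\in V$. It
defines independent, identically distributed matrices $g_k$ by \eqref{g}. We
fix a Euclidean norm on $V$ and set $\Phi_n=g_{n-1}\cdots g_0$. The Lyapunov
exponents $\lambda_1\ge\dots\ge\lambda_{2d}$ satisfy
$\lambda_{2d+1-i}=-\lambda_i$, and we write
$\Lambda_k=\lambda_1+\dots+\lambda_k$. Define
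\[
\cC=\operatorname{span}\{T^ka_j:k\in\Z,\ 1\le j\le m\},\qquad \cU=\cC^\perp .
\]
Orthogonality in $V$ always refers to $\Omega$, and real spaces are
complexified when necessary. Both $\cC$ and $\cU$ are invariant under $g_k$,
and $g_k$ acts as $T$ on $\cU$ and on $V/\cC$. For the system coming from
\eqref{op}, $\cU=\cU(E)$ consists of the Cauchy data of those solutions of
$H_0\psi=E\psi$ which vanish on $\Gamma$. These are solutions for every
$\omega$.

We use Oseledets' theorem, the fact that the exponents of a block triangular
product are those of its diagonal blocks, and the following two results.

\begin{theorem}\label{known}
Let $h_1,h_2,\dots$ be independent, with a common compactly supported law on
$GL(\R^N)$.
\begin{enumerate}
\item[(a)] (Goldsheid and Margulis \cite{GM}.) If the support generates a
Zariski dense subgroup of the symplectic group, then the Lyapunov exponents are
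distinct, and hence non-zero.
\item[(b)] (Furstenberg and Kifer \cite{FK}.) There is a subspace, invariant
under the support, with the following property. For $v\neq0$, the almost sure
limit of $n^{-1}\log\|h_n\cdots h_1v\|$ is the top exponent if $v$ lies outside
the subspace, and is strictly smaller if $v$ lies in it.
\end{enumerate}
\end{theorem}

\begin{theorem}[Simon and Wolff \cite{SW}]\label{sw}
Let $H$ be self-adjoint and $\delta$ a unit vector. Suppose that
$\sup_{\eta>0}\|(H-E-i\eta)^{-1}\delta\|<\infty$ for all $E$ in a set
$\mathcal D$ of full Lebesgue measure. Then, for almost every $s\in\R$, the
cyclic subspace of $\delta$ is spanned by eigenvectors of
$H+s\langle\delta,\cdot\,\rangle\delta$ of the form $(H-E-i0)^{-1}\delta$ with
$E\in\mathcal D$.
\end{theorem}

Finally, \emph{a fixed $E$ is almost surely not an eigenvalue of $H_\omega$}.
Indeed, the numbers $\Ex\langle\delta_x,1_{\{E\}}(H_\omega)\delta_x\rangle$ are
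periodic in $x$ and have sum at most $2W$, so they vanish. The same argument
shows that $H_0$ has no eigenvalues. Its band functions are analytic, so its
spectrum is purely absolutely continuous.

\section{Products of random transvections}

Call a system \emph{expanding} if every eigenvalue of $T$ on $\cU$ has modulus
greater than one. This includes the case $\cU=0$. For a Lagrangian subspace
$F$, let $\ell_F$ be a unit vector of $\wedge^dF$.

\begin{lemma}\label{lyap}
(a) A system has a zero Lyapunov exponent if and only if $T$ has an eigenvalue
of modulus one on $\cU$.

(b) For an expanding system,
$n^{-1}\Ex\log\|(\wedge^d\Phi_n)\ell_F\|\to\Lambda_d$ uniformly over
Lagrangian subspaces $F$.
\end{lemma}

\begin{proof}
We begin with a classical argument on groups generated by transvections;
compare \cite[\S4.4]{De} and \cite{Go}. Join two of the vectors $T^ka_j$ when
they are not orthogonal, and let $C_\alpha$ be the spans of the connected
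components of this graph. The $C_\alpha$ are mutually orthogonal and have sum
$\cC$. They are permuted by $T$, and each is preserved by every $1+tN_{a_j}$.

For $r\ge1$ let $G_r$ be the Zariski closure of the group generated by the
support of $\Phi_r$, and put
\[
\mathcal A_r=\{a\in V:1+tN_a\in G_r\text{ for all }t\in\R\}.
\]
This is a closed, $G_r$-invariant union of lines. We claim that it contains
every $C_\alpha$. By setting all the $\omega_{k,j}$, or all but one of them,
equal to zero, we see that $G_r$ contains $T^r$ and, for each $0\le i<r$ and
each $j$, an element $1+sN_{T^{-i}a_j}$ with $s\ne0$. The powers of this element
are Zariski dense in its one-parameter group. Hence $T^ka_j\in\mathcal A_r$ for
all $k$ and $j$. Now let $D\subset\mathcal A_r$ be a subspace, and suppose that
$b\in\mathcal A_r$ is not orthogonal to $D$. The vectors
\[
(1+tN_b)a=a+t\Omega(b,a)b,\qquad a\in D,\ t\in\R,
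\]
lie in $\mathcal A_r$ and are dense in $D+\R b$. The claim follows by induction
along a connected component.

(a) Put $\mathcal N=\cC\cap\cU$. The quotient $\cC/\mathcal N$ is symplectic
and is spanned by the mutually orthogonal images $\bar C_\alpha$ of the
$C_\alpha$. The non-zero $\bar C_\alpha$ are therefore symplectic, their sum is
direct, and there are finitely many of them. Fix $r$ so that $T^r$ preserves
each of them. Then $\Phi_r$ does too. Transvections generate the symplectic
group, so by the claim Theorem \ref{known}(a) applies to the action of $\Phi_r$
on each $\bar C_\alpha$. Thus there is no zero exponent on $\cC/\mathcal N$. On
the remaining blocks $\mathcal N$ and $V/\cC$ the matrices $g_k$ act as $T$.
Since $\mathcal N\subset\cU$ and $V/\cC$ is dual to $\cU$, this proves (a).

(b) Here $T^{-k}\to0$ on $\cU$, so $\cU$ is isotropic and $\mathcal N=\cU$. In
each $\bar C_\alpha$ the stable Oseledets subspace is Lagrangian. By Fubini's
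theorem we can choose a deterministic Lagrangian
$\bar F_\alpha\subset\bar C_\alpha$ which is almost surely transversal to it.
Let $F_0$ be the preimage in $\cC$ of $\bigoplus\bar F_\alpha$. It is Lagrangian
in $V$. Its volume growth rate is $\log|\det T|_{\cU}|$ plus the sum of the
positive exponents on $\cC/\cU$, and this equals $\Lambda_d$.

Since the sum of the $\bar C_\alpha$ is direct, we have
$\cU=\sum(\cU\cap C_\alpha)$, and hence $F_0=\sum(F_0\cap C_\alpha)$. So $F_0$
has a basis $b_1,\dots,b_d$ in $\mathcal A_1$.

Apply Theorem \ref{known}(b) on $\wedge^dV$. It shows that the Lagrangians with
volume growth rate less than $\Lambda_d$ form a closed $G_1$-invariant set.
Suppose that this set contains some $F$. For $b\in\mathcal A_1$ it then contains
\[
\lim_{t\to\infty}(1+tN_b)F=(F\cap b^\perp)+\R b .
\]
Do this with $b_1,\dots,b_d$ in turn. These vectors are mutually orthogonal, so
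each step retains the earlier ones, and we arrive at $F_0$. This is a
contradiction. Thus every Lagrangian has growth rate $\Lambda_d$ almost surely,
and also in the mean by bounded convergence.

If the convergence were not uniform, there would be $n_i\to\infty$ and $F_i$
along which the expression in (b) tends to some $\Lambda\ne\Lambda_d$. Average
the laws of $\Phi_kF_i$ over $0\le k<n_i$ and take a weak limit point $\nu$.
This is a stationary measure on the Lagrangian Grassmannian with
$\int\Ex\log\|(\wedge^dg_0)\ell_F\|\,d\nu=\Lambda$. By stationarity the same
integral equals $\int n^{-1}\Ex\log\|(\wedge^d\Phi_n)\ell_F\|\,d\nu$ for every
$n$. This tends to $\Lambda_d$, which is again a contradiction.
\end{proof}

The next lemma is our basic probabilistic estimate. Its hypothesis concerns one
energy, while its conclusion holds simultaneously on an interval.

\begin{lemma}\label{twobox}
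Let $T(E)$ and $a_j(E)$ define systems on a fixed symplectic space. Suppose that
they are real analytic near $E_0$ and that the system at $E_0$ is expanding.
Then there are a compact interval $I$ with $E_0$ in its interior, and constants
$C,c$, such that the following holds. Let $k,k'\in\Z$ and
$L=\lfloor|k-k'|/2\rfloor$. Outside an event $\mathcal B_{k,k'}$ of probability
at most $Ce^{-cL}$, for every $E\in I$ there is $i\in\{k,k'\}$ such that
\begin{equation}\label{good}
\|Y_i\|^2\le Ce^{-cL}\big(\|Y_{i-L}\|^2+\|Y_{i+L}\|^2\big)
\end{equation}
for all sequences satisfying $Y_{l+1}=g_l(E)Y_l$.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$ and that $L$ is large. All exponents below are taken
at $E_0$. By Lemma \ref{lyap}(a), $\gamma:=\lambda_d>0$, and
$\Lambda_{d\pm1}=\Lambda_d-\gamma$. Let $\epsilon=\gamma/16$. By Lemma
\ref{lyap}(b) there is $n_0$ such that, at $E_0$,
\[
\Ex\log\|\wedge^j\Phi_{n_0}\|<n_0(\Lambda_j+\epsilon),\qquad
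\min_F\Ex\log\|(\wedge^d\Phi_{n_0})\ell_F\|>n_0(\Lambda_d-\epsilon)
\]
for $j=d-1,d,d+1$. By compactness these inequalities persist on an interval
$I=[E_0-\rho,E_0+\rho]$. We take $\rho$ so small that $T^{\pm1}$ and the $a_j$
are holomorphic near the disc $|E-E_0|\le2\rho$.

We first fix $E\in I$. Put $P=g_{i+L-1}\cdots g_i$ and $Q=g_{i-1}\cdots g_{i-L}$,
and cut these products into blocks of length $n_0$. The logarithmic norms of the
blocks are bounded and independent. The successive increments of the logarithmic
volume of a Lagrangian are bounded, and their conditional means exceed
$n_0(\Lambda_d-\epsilon)$. The Azuma--Hoeffding inequality therefore shows that,
with probability at least $1-Ce^{-cL}$, uniformly in $E\in I$,
\begin{equation}\label{ldt}
\|\wedge^jP\|,\ \|\wedge^jQ\|\le e^{L(\Lambda_j+2\epsilon)}\quad(|j-d|\le1),
\qquad \|\wedge^d(PQ)\|\ge e^{2L(\Lambda_d-2\epsilon)}.
\end{equation}
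As in the avalanche principle of \cite{GS}, these norms control the relative
position of $P$ and $Q$. Let $u$ be a unit vector and let $\iota_u$ denote
Euclidean contraction with $u$. For $\xi=(\wedge^dQ)\eta$ we have
\[
\xi=u\wedge\iota_u\xi+\iota_u(u\wedge\xi),\qquad
u\wedge\xi=(\wedge^{d+1}Q)(Q^{-1}u\wedge\eta).
\]
Applying $\wedge^dP$ to the first identity gives
\[
\|\wedge^d(PQ)\|\le\|Pu\|\,\|\wedge^{d-1}P\|\,\|\wedge^dQ\|
+\|Q^{-1}u\|\,\|\wedge^dP\|\,\|\wedge^{d+1}Q\| .
\]
So \eqref{ldt} implies that
$\|Pu\|+\|Q^{-1}u\|\ge e^{(\gamma-8\epsilon)L}=e^{\gamma L/2}$ for every unit
vector $u$. Hence it implies that
\begin{equation}\label{M}
M_i(E):=P^TP+(Q^{-1})^TQ^{-1}\ge\tfrac12e^{\gamma L}.
\end{equation}

We now let $E$ vary. Other passages from a fixed energy to an interval appear in
\cite{ETV,Ch}, and the polynomial truncation below is as in \cite{BG}. The matrix
$M_i(E)$ is holomorphic and bounded by $e^{CL}$ on $|E-E_0|\le2\rho$. Its Taylor
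polynomial $\tilde M_i$ of a suitable deterministic degree, at most $CL$,
therefore satisfies $\|M_i-\tilde M_i\|\le1$ on $I$. Define the closed set
\[
J_i=\{E\in I:\tilde M_i(E)\text{ has an eigenvalue}\le\tfrac14e^{\gamma L}\}.
\]
By \eqref{M}, $\mathbb P(E\in J_i)\le Ce^{-cL}$ for each $E\in I$. If
$E\in I\setminus J_i$, then $M_i(E)\ge\frac18e^{\gamma L}$, which gives
\eqref{good}.

The boundary points of $J_i$ in the interior of $I$ are roots of the polynomial
$\det(\tilde M_i(E)-\frac14e^{\gamma L})$. If this polynomial vanishes
identically, then $J_i=I$. In either case $J_i$ has at most $CL$ components. Let
$\mathcal B_{k,k'}$ be the event that $J_k$ and $J_{k'}$ meet. On this event the
left endpoint of a component of one of these sets lies in the other. The two
sets are independent. Conditioning on each in turn gives
$\mathbb P(\mathcal B_{k,k'})\le CLe^{-cL}$, as required.
\end{proof}

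\section{The observability condition}

We now state the condition which decides localisation.

\begin{condition}[O]\label{O}
The only bounded solution of $H_0\psi=E\psi$ which vanishes on $\Gamma$ is
$\psi=0$.
\end{condition}

Condition (O) says that $T(E)$ has no eigenvalue of modulus one on $\cU(E)$. So
it fails exactly on the set $\cZ$ of the introduction. This set is closed,
because normalised Bloch waves form a compact family. The requirement $\cC=V$
would be Kalman's rank condition, the linear form of H\"ormander's condition.
Condition (O) is weaker: it is the Hautus test \cite{Ha} applied only on the
unit circle.

We first show that, at all but finitely many energies, the splitting
$\cH_\Gamma\oplus\cH_0$ is visible in the Cauchy data. We identify real periodic
operators of finite range with their symbols, which are matrices of Laurent
polynomials in the shift $\zeta$. Such operators act on arbitrary sequences.
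Transposition corresponds to $D^*(\zeta)=D(\zeta^{-1})^T$.

\begin{lemma}\label{generic}
There are a finite set $\cE\subset\R$ and a periodic operator $K$ of finite
range, with $K\Pi_\Gamma=0$, such that the following hold.
\begin{enumerate}
\item[(a)] For $E\notin\cE$ the space $\cC(E)$ is symplectic, and its dimension
does not depend on $E$.
\item[(b)] If $E\notin\cE$, $H_\omega\psi=E\psi$ and $K\psi=0$, then
$X_k(\psi)\in\cC(E)$ for all $k$.
\item[(c)] $\sigma(H_0|_{\cH_0})\subset\cZ\subset\sigma(H_0|_{\cH_0})\cup\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the vectors $H_0(\zeta)^k\delta_{x_j}$ choose a maximal family which is
independent over $\R(\zeta)$, and let $D$ be the matrix with these columns. Put
\[
q=\det(D^*D),\qquad K=q-D\operatorname{adj}(D^*D)D^* .
\]
At all but finitely many points of the unit circle we have $q\neq0$, and $K/q$
is the orthogonal projection onto the Bloch fibre of $\cH_0$. Hence $K$ is
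symmetric, commutes with $H_0$, and annihilates $\delta_x$ for $x\in\Gamma$. It
follows that $K\Pi_\Gamma=0$, that $K$ commutes with every $H_\omega$, and that
$K\psi$ vanishes on $\Gamma$ for every sequence $\psi$.

Identify solutions with their Cauchy data $X_0$. Then $K$ maps solutions into
$\cU(E)$. For $\psi\in\cU(E)$, the entries of $D^*\psi$ have the form
$(H_0^k\delta_x)\cdot\psi=E^k\psi(x)=0$, so $K\psi=q\psi$. Let $\cE$ consist of
the real eigenvalues of $H_0(\zeta^{\pm1})$ at the non-zero complex roots
$\zeta$ of $q$, together with the energies at which $\dim\cC(E)$ is not maximal.
This dimension is the rank of a polynomial matrix, so $\cE$ is finite. For
$E\notin\cE$ no eigenvalue of the shift on $\cU(E)$ is a root of $q$. Thus $K$ is
bijective on $\cU(E)$.

Let $\chi$ be the indicator of $\{n\ge0\}$. For two solutions we have
$\Omega(\phi,\psi)=\phi\cdot[H_\omega,\chi]\psi$. Since $[K,\chi]$ has only
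finitely many non-zero entries,
\begin{equation}\label{sym}
\Omega(K\phi,\psi)-\Omega(\phi,K\psi)=\phi\cdot[H_\omega,[K,\chi]]\psi=0 .
\end{equation}
Let $E\notin\cE$. If $\phi\in\cU\cap\cU^\perp$, then \eqref{sym} shows that
$K\phi$ is orthogonal to every solution. So $K\phi=0$, and hence $\phi=0$. This
proves (a). If $K\psi=0$, then \eqref{sym} shows that $\psi$ is orthogonal to
$K\cU=\cU$. So $X_0\in\cC$, and (b) follows because $\cC$ is invariant.

The eigenvectors of $H_0(\zeta)$ in the range of $K(\zeta)$, for $|\zeta|=1$, are
Bloch waves which vanish on $\Gamma$. As $\cZ$ is closed, this gives the first
inclusion in (c). Conversely, let a Bloch wave with multiplier $\zeta$ and energy
$E\notin\cE$ vanish on $\Gamma$. Then $q(\zeta)\ne0$, and the wave lies in the
range of $K/q$, which is continuous near $\zeta$. Hence
$E\in\sigma(H_0|_{\cH_0})$.
\end{proof}

For the rest of this section we fix $E_0$ and a projection $\Pi$ in one of two
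ways:
\begin{equation}\label{cases}
\text{(A)}\quad E_0\notin\cZ,\ \ \Pi=1;\qquad\qquad
\text{(B)}\quad E_0\notin\cE,\ \ \Pi=\Pi_\Gamma .
\end{equation}
A solution is called \emph{admissible} if it is polynomially bounded and, in
case (B), also satisfies $K\psi=0$. The system of $H_\omega$ need not be
expanding at $E_0$. The next lemma replaces it with one that is.

\begin{lemma}\label{change}
There is an analytic family of systems $(T',a'_j)$ on a fixed symplectic space,
expanding at $E_0$, with the following property. For $E$ near $E_0$, every
admissible solution $\psi$ determines a sequence $Y_k$, linear in $\psi$, such
that $Y_{k+1}=g'_kY_k$ and
\begin{equation}\label{compare}
\|Y_k\|\le C\sum_le^{-c|k-l|}\|X_l\|,\qquad
\|X_k\|\le C\sum_le^{-c|k-l|}\|Y_l\| .
\end{equation}
The constants do not depend on $E$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of germs of real analytic functions at $E_0$. It is a
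local principal ideal domain. Divide the eigenvalues of $T(E)$ into three groups,
according to whether at $E_0$ they lie inside, on or outside the unit circle. The
corresponding Riesz projections $P_s,P_c,P_u$ are polynomials in $T$ with
coefficients in $\cO$. Since $T$ is symplectic, the ranges of $P_s$ and $P_u$ are
isotropic, and both are orthogonal to the range of $P_c$, which is symplectic.

Let $\cL\subset\cO^{2W}$ be the module generated by the $T^ka_j$. The
projections split it as $\cL_s\oplus\cL_c\oplus\cL_u$. Each summand is free and
invariant under $T^{\pm1}$.

We claim that the values at $E_0$ of a basis of $\cL_c$ form a basis of a
symplectic subspace. In case (A), the orthogonal complement of $P_c\cC(E_0)$ in
the range of $P_c(E_0)$ is the intersection of that range with $\cU(E_0)$. This
is zero by (O). So the values span the range of $P_c(E_0)$, and there are at most
$\operatorname{rank}P_c$ of them. In case (B), Lemma \ref{generic}(a) shows that
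a basis of $\cL$ evaluates to a basis of the symplectic space $\cC(E_0)$, and
$P_c\cC(E_0)$ is an orthogonal summand of this space. This proves the claim.

For $E$ near $E_0$ we may therefore identify the fibre of $\cL_c$ with
$P_c\cC(E)$. This fibre contains $P_cX_k$ for every admissible solution. In case
(A) this is because the fibre is the whole range of $P_c$, and in case (B) it
follows from Lemma \ref{generic}(b).

Let $\cL_u^*=\operatorname{Hom}_\cO(\cL_u,\cO)$. On the free module
$\cL'=\cL_u^*\oplus\cL_c\oplus\cL_u$ define
\begin{align*}
\Omega'\big((f,v,u),(\tilde f,\tilde v,\tilde u)\big)
&=f(\tilde u)-\tilde f(u)+\Omega(v,\tilde v),\\
T'(f,v,u)&=(f\circ T^{-1},Tv,Tu).
\end{align*}
The map $\pi:\cL\to\cL'$ given by $\pi v=(\Omega(v,\cdot)|_{\cL_u},P_cv,P_uv)$
satisfies
\begin{equation}\label{pi}
\pi T=T'\pi,\qquad \Omega'(\pi v,\pi\tilde v)=\Omega(v,\tilde v).
\end{equation}
Put $a'_j=\pi a_j$. By the claim, $\Omega'$ is non-degenerate at $E_0$. The
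symplectic Gram--Schmidt process thus gives a symplectic basis of $\cL'$ over
$\cO$. In this basis $(T',a_j')$ is an analytic family of systems on a fixed
space.

The monic polynomial over $\cO$ whose roots are the eigenvalues in the third
group annihilates $T$ on $\cL_u$. Hence $T'(E_0)$ has all its eigenvalues outside
the unit circle on the third summand, and inside it on the first. The module
generated by the $T'^ka_j'$ is $\pi\cL$, which contains the second and third
summands. So $\cU'(E_0)$ lies in their orthogonal complement, which is the third
summand. The new system is therefore expanding at $E_0$.

Now let $\psi$ be admissible, and let $w_{k,j}$ be as in \eqref{rec}. Since $X_k$
is polynomially bounded, iterating \eqref{rec} forwards and backwards gives
\begin{equation}\label{series}
X_k=\sum_{l<k}\sum_jw_{l,j}T^{k-l}P_sa_j+P_cX_k
-\sum_{l\ge k}\sum_jw_{l,j}T^{k-l}P_ua_j .
\end{equation}
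Regard $P_cX_k$ as an element of the second summand, and define
\begin{equation}\label{series2}
Y_k=\sum_{l<k}\sum_jw_{l,j}T'^{\,k-l}\pi(P_sa_j)+P_cX_k
-\sum_{l\ge k}\sum_jw_{l,j}T'^{\,k-l}\pi(P_ua_j).
\end{equation}
In both formulae the vector multiplying $w_{l,j}$ has norm at most
$Ce^{-c|k-l|}$, uniformly for $E$ near $E_0$. By construction,
$Y_{k+1}=T'(Y_k+\sum_jw_{k,j}a'_j)$. Comparing the two series term by term with
the help of \eqref{pi}, we get
\[
\Omega'(a_j',Y_k)=\Omega(a_j,X_k),\qquad \Omega'(a_j',a_i')=\Omega(a_j,a_i).
\]
The identities of germs used here all hold on one interval, by analytic
continuation. Thus $Y_k$ and the same numbers $w_{k,j}$ satisfy \eqref{rec} for
the new system, which means that $Y_{k+1}=g_k'Y_k$. The two versions of
\eqref{rec} also give $|w_{l,j}|\le C\min(\|X_l\|,\|Y_l\|)$. Inserting this in
\eqref{series} and \eqref{series2} proves \eqref{compare}.
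\end{proof}

\begin{theorem}\label{local}
In either case of \eqref{cases} there are an open interval $I$ containing $E_0$
and constants $C,c$ such that, for all sites $x,y$,
\begin{equation}\label{DL}
\Ex\sup_{|f|\le1}\big|\langle\delta_x,\Pi\,(f1_I)(H_\omega)\delta_y\rangle\big|
\le Ce^{-c|x-y|}.
\end{equation}
The supremum is over Borel functions.
\end{theorem}

\begin{proof}
We follow the use of generalised eigenfunctions in \cite{GK}. Choose $I$ so that
Lemma \ref{change} applies on $I$, and so that Lemma \ref{twobox} applies there
to the new system. Fix $\omega$, and put
\[
\mu_{x,y}(\cdot)=\langle\delta_x,\Pi1_{(\cdot)}(H_\omega)\delta_y\rangle,\qquad
\mu=\sum_x(1+|x|)^{-2}\mu_{x,x},\qquad p_E(x,y)=\frac{d\mu_{x,y}}{d\mu}(E).
\]
For $\mu$-almost every $E$ the kernel $p_E$ is non-negative definite and
satisfies $p_E(x,x)\le(1+|x|)^2$. Its columns are solutions, and in case (B) they
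are annihilated by $K$. Hence
$p_E(x,y)=\sum_\alpha\psi_\alpha(x)\overline{\psi_\alpha(y)}$, with at most $2W$
admissible solutions $\psi_\alpha$. For $E\in I$ define
\[
\xi_k(E)^2=\sum_\alpha\|X_k(\psi_\alpha)\|^2,\qquad
\eta_k(E)^2=\sum_\alpha\|Y_k(\psi_\alpha)\|^2 .
\]
These are convergent linear expressions in $p_E$, so they are measurable. By
Minkowski's inequality, \eqref{compare} holds with $\xi$ and $\eta$ in place of
$\|X\|$ and $\|Y\|$. Since $\int p_E(x,x)\,d\mu\le1$, we have
$\int_I\xi_k^2\,d\mu\le C$, and hence $\int_I\eta_k^2\,d\mu\le C$.

Outside $\mathcal B_{k,k'}$, split $I$ according to the index for which
\eqref{good} holds. The Cauchy--Schwarz inequality then gives, for all $\omega$,
\[
\int_I\eta_k\eta_{k'}\,d\mu\le Ce^{-c|k-k'|}+C1_{\mathcal B_{k,k'}} .
\]
If $x$ and $y$ lie in the periods numbered $l$ and $l'$, then
$|p_E(x,y)|\le C\xi_l\xi_{l'}$. The supremum in \eqref{DL} is therefore at most
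\[
C\int_I\xi_l\xi_{l'}\,d\mu\le C\sum_{k,k'}e^{-c|l-k|}e^{-c|l'-k'|}
\big(e^{-c|k-k'|}+1_{\mathcal B_{k,k'}}\big).
\]
Taking expectations completes the proof.
\end{proof}

\section{Localisation under the observability condition}

We can now give the two main results. Conditions \ref{c1}, \ref{c2} and \ref{c3}
are assumed in both.

\begin{theorem}\label{main}
For every $E\in\R$ the following are equivalent.
\begin{enumerate}
\item[(i)] Condition (O) holds at $E$.
\item[(ii)] None of the $2W$ Lyapunov exponents of $H_\omega$ at $E$ is zero.
\item[(iii)] The estimate \eqref{DL} holds with $\Pi=1$ on some open interval
containing $E$.
\end{enumerate}
If they fail, there is a site $x$ such that, almost surely,
\begin{equation}\label{transport}
\sup_{t>0}\sum_y|y|^2
\big|\langle\delta_y,e^{-itH_\omega}f(H_\omega)\delta_x\rangle\big|^2=\infty
\end{equation}
for every $f\in C_c^\infty(\R)$ with $f(E)\ne0$.
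\end{theorem}

\begin{proof}
Lemma \ref{lyap}(a) shows that (i) and (ii) are equivalent, and Theorem
\ref{local} shows that (i) implies (iii). Since (iii) is incompatible with
\eqref{transport}, it remains to prove \eqref{transport} when (O) fails. The
obstruction is the one noticed in \cite{ES}.

Let $\psi$ be a bounded solution which vanishes on $\Gamma$, and choose $x$ with
$\psi(x)\ne0$. The operator $H_\omega$ is bounded on $\ell^1$, so
$\psi\cdot e^{-itH_\omega}\delta_x=e^{-itE}\psi(x)$. Its commutator with the
position operator is bounded on $\ell^2$, so
$\|e^{-itH_\omega}\delta_x\|_{\ell^1}\le C(1+|t|)$. By Fourier inversion, the
vectors
\[
\phi_\tau=\frac1\tau\int_0^\tau e^{it(E-H_\omega)}f(H_\omega)\delta_x\,dt
\]
therefore satisfy $\psi\cdot\phi_\tau=f(E)\psi(x)\neq0$. Almost surely $E$ is not
an eigenvalue, and then $\phi_\tau\to0$ in $\ell^2$ as $\tau\to\infty$. If the
supremum in \eqref{transport} were finite, then $\sum_y|y|^2|\phi_\tau(y)|^2$
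would be bounded. Hence $\phi_\tau\to0$ in $\ell^1$, which is a contradiction.
\end{proof}

\begin{theorem}\label{type}
Almost surely, the pure point subspace of $H_\omega$ is $\cH_\Gamma$, the
absolutely continuous subspace is $\cH_0$, and every eigenfunction decays
exponentially. The estimate \eqref{DL} holds with $\Pi=\Pi_\Gamma$ on every
compact interval which avoids the finite set $\cE$.
\end{theorem}

\begin{remark}
In particular, $H_\omega$ almost surely has pure point spectrum if and only if
the vectors $H_0(\zeta)^k\delta_{x_j}$ span $\mathbb C^{pW}$ for at least one
$\zeta\ne0$. By Lemma \ref{generic}(c), this happens if and only if $\cZ$ is
finite.
\end{remark}

\begin{proof}
The estimate follows from Theorem \ref{local} and compactness. Cover
$\R\setminus\cE$ by countably many such intervals $I$. Almost surely, for each
$I$ and each $y$, the supremum in \eqref{DL} decays exponentially in $x$. The
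orbit of $\Pi_\Gamma1_I(H_\omega)\delta_y$ under $e^{-itH_\omega}$ is then
precompact, so this vector lies in the pure point subspace. Taking $f$ to be the
indicator of a point shows that the eigenfunctions in $\cH_\Gamma$ with energy in
$I$ decay exponentially, because eigenspaces are finite-dimensional. Almost surely
$\cE$ contains no eigenvalue, and so it carries no spectral measure. Finally, on
$\cH_0$ we have $H_\omega=H_0$, which is absolutely continuous.
\end{proof}

As an example, let $H_0$ be the adjacency operator of the strip and let
$\Gamma=p\Z\times\{j\}$, so that there is one random site in each period. The
free waves are $e^{i\theta n}\sin(\pi lh/(W+1))$, where $h$ is the height and
$1\le l\le W$. Their energies are $2\cos\theta+\nu_l$, with
$\nu_l=2\cos(\pi l/(W+1))$. Only at finitely many energies do two distinct waves
share both the energy and the multiplier $e^{ip\theta}$. So $\cH_0$ is the sum of
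the channels $l$ for which $W+1$ divides $jl$. The spectrum is therefore pure
point exactly when $\gcd(j,W+1)=1$, however large $p$ is. In that case dynamical
localisation fails at these finitely many energies and nowhere else.

\section{General periodic graphs}

We now drop Condition \ref{c3}. After regrouping sites, \eqref{op} then describes
every real symmetric operator of finite range which is periodic under $\Z$ and
has finitely many sites in each period. Transfer matrices may no longer exist, so
we work with the Green function. The final step, spectral averaging, is used as
in \cite{DLS,SW}.

\begin{theorem}\label{graphs}
Assume Conditions \ref{c1} and \ref{c2}, and suppose that each $\omega_x$ has a
density. Then, almost surely, $\cH_\Gamma$ is spanned by exponentially decaying
eigenfunctions of $H_\omega$. In particular, the continuous part of $H_\omega$ is
that of $H_0|_{\cH_0}$.
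\end{theorem}

\begin{proof}
The finitely supported real sequences form a free module over the principal ideal
domain $\R[\zeta,\zeta^{-1}]$. Let $\cM_0$ be the submodule spanned by the
$H_0^k\delta_x$ with $x\in\Gamma$, and let
\[
\cM=\{v:qv\in\cM_0\text{ for some Laurent polynomial }q\ne0\}.
\]
Such a $q$ is injective on $\ell^2$ and commutes with $\Pi_\Gamma$, so
$\cM\subset\cH_\Gamma$. The quotient by $\cM$ is torsion free, so there is a
module projection $S$ onto $\cM$. This is a periodic operator of finite range
which maps $\ell^2$ into $\cH_\Gamma$ and is the identity on $\cH_\Gamma$. The
quotient $\cM/\cM_0$ is a finitely generated torsion module, and so has finite
dimension over $\R$. Hence there is a non-zero polynomial $r$ with
$r(H_0)\cM\subset\cM_0$.

Write $G=(H_\omega-z)^{-1}$ and $\tilde G=GS$. For almost every $E$, all their
matrix elements almost surely have finite limits at $z=E+i0$. Fix such an $E$ with
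$r(E)\ne0$. We first show that
\begin{equation}\label{zero}
\tilde G(y,y')\to0\quad\text{in probability as }|y-y'|\to\infty .
\end{equation}
By periodicity we may fix $y$. For $x\in\Gamma$, let $G^x$ be the Green function
obtained by replacing $\omega_x$ with an independent copy $\omega_x'$. The rank
one formula and the symmetry $G(x,y)=G(y,x)$ give
\[
G(y,x)^2=\big(G(y,y)-G^x(y,y)\big)\big((\omega_x'-\omega_x)^{-1}+G(x,x)\big).
\]
The random variable $G(y,y)$ can be approximated in probability by functions of
finitely many coordinates. So the first factor tends to zero in probability as
$|x|\to\infty$. The second factor has one of finitely many laws. Hence
$G(y,x)\to0$ in probability.

Next, $r(H_0)S\delta_{y'}\in\cM_0$. Using
$H_\omega^k-H_0^k=\sum_{i<k}H_\omega^iV_\omega H_0^{k-1-i}$, we can therefore write
\[
r(H_\omega)S\delta_{y'}=\sum_{k,x}c_{k,x}(\omega)H_\omega^k\delta_x,
\]
where $x\in\Gamma$ and $k$, $|x-y'|$ and $|c_{k,x}|$ are uniformly bounded. For any
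polynomial $h$, the operator $Gh(H_\omega)-h(z)G$ is a polynomial in $H_\omega$.
Thus $r(E)\tilde G(y,y')=\sum c_{k,x}E^kG(y,x)$ when $|y-y'|$ is large, and
\eqref{zero} follows.

We now make the decay exponential. Let $\Delta_n$ be the set of sites within
distance $\rho$ of slice $n$, where $\rho$ exceeds twice the range of $S$ by two.
If $y'$ lies to the left of $\Delta_n$ and $y$ lies to its right, then
\begin{equation}\label{sub}
|\tilde G(y,y')|\le C_0\sum_{v,v'\in\Delta_n}|\tilde G(y,v)|\,|\tilde G(v',y')| ,
\end{equation}
with $C_0$ uniform for bounded $z$. To see this, take $z\notin\R$, put
$\psi=\tilde G\delta_{y'}\in\cH_\Gamma$, and put $\phi=S1_{[n,\infty)}\psi$. The
vector $\phi$ lies in $\cH_\Gamma$. At distances from slice $n$ greater than the
range of $S$, it vanishes on the left and equals $S\psi=\psi$ on the right. So
$u=(H_\omega-z)\phi$ lies in $\cH_\Gamma$, is supported in $\Delta_n$, and is
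bounded by $C\max_{\Delta_n}|\psi|$. Since $\psi(y)=\phi(y)=(\tilde Gu)(y)$, we
obtain \eqref{sub}. The inequality passes to the limit $z\to E+i0$.

Let $L>2\rho$ be a multiple of $p$, and consider the stationary ergodic sequence
\[
m_k=C_0\sum_{y\in\Delta_{(k+1)L}}\ \sum_{v\in\Delta_{kL}}|\tilde G(y,v)| .
\]
For a bounded interval $J$, the weak $L^1$ bound for Borel transforms gives
$\int_J|\tilde G(y,v)|^{3/4}dE\le C$. Together with \eqref{zero}, this shows by
uniform integrability that $\int_J\Ex\,m_0^{1/2}dE\to0$ as $L\to\infty$. So for
almost every $E$ there is an $L$ with $\Ex\,m_0^{1/2}<1$, and then
$\Ex\log m_0<0$.

Let $x\in\Gamma$, so that $S\delta_x=\delta_x$, and put
$s_k=\sum_{v\in\Delta_{kL}}|G(v,x)|$. By \eqref{sub}, $s_{k+1}\le m_ks_k$ for large
$k$. By the ergodic theorem, $s_k$ almost surely decays exponentially. For $y$ in
the $L$ slices to the right of $\Delta_{kL}$, \eqref{sub} gives
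$|G(y,x)|\le m_k's_k$, where $m'_k$ is stationary. For almost every $E$ it has a
finite moment of order $1/2$, and so it grows at most polynomially. Thus $G(y,x)$
decays exponentially to the right. The same argument applies to the left.

The sequence $\psi=G(\cdot,x;E+i0)$ now lies in $\ell^2$ and satisfies
$(H_\omega-E)\psi=\delta_x$. Hence
$\|(H_\omega-E-i\eta)^{-1}\delta_x\|\le\|\psi\|$ for all $\eta>0$. By Fubini's
theorem we may apply Theorem \ref{sw}, with $s=\omega'_x-\omega_x$. It shows that,
almost surely, the cyclic subspace of $\delta_x$ is spanned by exponentially
decaying eigenfunctions. These subspaces, for $x\in\Gamma$, together span
$\cH_\Gamma$.
\end{proof}

The set of localised energies in Theorem \ref{main} is determined by $H_0$ and
$\Gamma$ alone. The law of the potential affects only the constants in
\eqref{DL}. These come from a compactness argument, and we obtain no estimate of
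the localisation length near $\cZ$. Two cases are not covered. We have used the
reality of $H_0$, both in Lemma \ref{lyap} and in \eqref{zero}, so magnetic fields
are excluded. For singular $A_n$ we have not treated singular laws, nor proved
dynamical localisation.

\begin{thebibliography}{99}

\bibitem{BG} J. Bourgain and M. Goldstein, On nonperturbative localization with
quasi-periodic potential, \emph{Ann. of Math.} 152 (2000).

\bibitem{Ch} V. Chulaevsky, From fixed-energy localization analysis to dynamical
localization: an elementary path, \emph{J. Stat. Phys.} 154 (2014).

\bibitem{DSS} D. Damanik, R. Sims and G. Stolz, Localization for discrete
one-dimensional random word models, \emph{J. Funct. Anal.} 208 (2004).

\bibitem{De} P. Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52
(1980).

\bibitem{DLS} F. Delyon, Y. L\'evy and B. Souillard, Anderson localization for
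one- and quasi-one-dimensional systems, \emph{J. Stat. Phys.} 41 (1985).

\bibitem{EK} A. Elgart and A. Klein, Ground state energy of trimmed discrete
Schr\"odinger operators and localization for trimmed Anderson models,
\emph{J. Spectr. Theory} 4 (2014); arXiv:1301.5268.

\bibitem{ES} A. Elgart and S. Sodin, The trimmed Anderson model at strong
disorder: localisation and its breakup, \emph{J. Spectr. Theory} 7 (2017);
arXiv:1409.8009.

\bibitem{ETV} A. Elgart, M. Tautenhahn and I. Veseli\'c, Anderson localization for
a class of models with a sign-indefinite single-site potential via fractional
moment method, \emph{Ann. Henri Poincar\'e} 12 (2011).

\bibitem{FK} H. Furstenberg and Y. Kifer, Random matrix products and measures on
projective spaces, \emph{Israel J. Math.} 46 (1983).

\bibitem{GK} F. Germinet and A. Klein, Bootstrap multiscale analysis and
localization in random media, \emph{Comm. Math. Phys.} 222 (2001).

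\bibitem{Go} I. Ya. Goldsheid, Zariski closure of subgroups of the symplectic
group and Lyapunov exponents of the Schr\"odinger operator on the strip,
\emph{Comm. Math. Phys.} 174 (1995).

\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis, Lyapunov indices of a product of
random matrices, \emph{Russian Math. Surveys} 44 (1989).

\bibitem{GS} M. Goldstein and W. Schlag, H\"older continuity of the integrated
density of states for quasi-periodic Schr\"odinger equations and averages of
shifts of subharmonic functions, \emph{Ann. of Math.} 154 (2001).

\bibitem{Ha} M. L. J. Hautus, Controllability and observability conditions of
linear autonomous systems, \emph{Indag. Math.} 31 (1969).

\bibitem{JZ} S. Jitomirskaya and X. Zhu, Large deviations of the Lyapunov exponent
and localization for the 1D Anderson model, \emph{Comm. Math. Phys.} 370 (2019).

\bibitem{KK} W. Kirsch and M. Krishna, Quantum lattice wave guides with
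randomness: localisation and delocalisation, arXiv:2006.13686.

\bibitem{KLS} A. Klein, J. Lacroix and A. Speis, Localization for the Anderson
model on a strip with singular potentials, \emph{J. Funct. Anal.} 94 (1990).

\bibitem{MS} D. Macera and S. Sodin, Anderson localisation for
quasi-one-dimensional random operators, \emph{Ann. Henri Poincar\'e} 23 (2022);
arXiv:2110.00097.

\bibitem{Ri} K. Ribet, A modular construction of unramified $p$-extensions of
$\mathbb Q(\mu_p)$, \emph{Invent. Math.} 34 (1976).

\bibitem{RM} C. Rojas-Molina, The Anderson model with missing sites,
\emph{Oper. Matrices} 8 (2014).

\bibitem{SW} B. Simon and T. Wolff, Singular continuous spectrum under rank one
perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl.
Math.} 39 (1986).

\end{thebibliography}
\end{document}
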